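# Gaussian random numbers from additions and comparisons at optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Here it is determined how accurately a Gaussian random number can be generated by additions, multiplications by constants and comparisons. With $m$ uniform random numbers and $T\ge m$ operations, the smallest possible error is $2^{-\Theta(mT)}$, in both total variation and Wasserstein distance. The same law holds for ReLU networks with $T$ nodes. Hence error $\varepsilon$ costs $\Theta(\log(1/\varepsilon))$ nodes with one input and $\Theta(\sqrt{\log(1/\varepsilon)})$ nodes with many. The previous bound, due to Bailey and Telgarsky, was $O(\log^{18}(1/\varepsilon))$. For networks, the law extends to all positive, nonconstant, periodic analytic densities.

The guide of Hartmann and Rieger [1] is a tutorial and has no main theorem. The part improved here is its Sec. 6.4, which offers two Gaussian generators. Summing uniform numbers needs only additions, but is inaccurate. The Box–Müller method [2] is exact, but needs a logarithm, a square root and a cosine. Below, the best accuracy attainable without such functions is found. The reader should know characteristic functions and elementary complex analysis.

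First, the problem and the results are stated. The second section supplies the building blocks, which are assembled into a generator in the third. Next, it is proved that no generator can do essentially better. The last section treats other distributions.

## 1 Generators and their Cost

### 1.1 Programs and Networks

A generator receives independent *inputs*, uniformly distributed in $[0,1]$, and returns a real number $X$. Arithmetic is exact, and arbitrary real constants may be used. Two types of generators are considered.

- A *program* is a fixed sequence of operations. Each one reads an input, loads a constant, adds two numbers, multiplies by a constant, or selects one of two numbers according to the sign of a third. The *size* is the number of operations.
- A *network* is an alternating composition of affine maps and the coordinatewise map $x\mapsto x_+=\max(x,0)$, called ReLU. Only adjacent layers are connected. As in Ref. [3], the *size* is the number of all nodes, inputs included.

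Let $X$ have the distribution function $F$, and let the target $Z$ have the distribution function $P$. The *error* is measured by the total variation distance or the Wasserstein distance,
$$
d_{\rm TV}=\sup_B|\mathrm{Prob}(X\in B)-\mathrm{Prob}(Z\in B)|,\qquad d_{\rm W}=\int|F-P|\,dx .
$$
From now on $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$. Averages are written $\langle\cdot\rangle$.

### 1.2 Known Methods

The normalized sum of $m$ uniform numbers has an error of order $1/m$. Mixtures of such sums [4] and other table methods [5] do better, at the price of stored tables. The comparison methods of von Neumann [6] and Karney [7] are exact, but contain rejection loops. If you stop such a loop after $T$ steps, it fails with probability at least $2^{-O(T)}$.

The closest earlier work is by Bailey and Telgarsky [3]. They reach Wasserstein error $\varepsilon$ with one input and $O(\log^{18}(1/\varepsilon))$ nodes. They show that $\Omega(\log(1/\varepsilon))$ nodes are necessary for one input, and they ask for the gap to be closed. For many inputs they give only the central limit estimate.

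Later papers treat histograms or general targets [8, 9, 10]. For analytic densities on an interval, approximating the transport map gives error $\exp(-c\sqrt T)$ with $T$ nonzero weights [11].

### 1.3 Results

**Theorem 1.** *There are constants $c>0$ and $T_0$ such that the following holds for all $T\ge T_0$ and $1\le m\le T$.*

*(a) There are a program and a network, each of size at most $T$ and with at most $m$ inputs, whose distances $d_{\rm TV}$ and $d_{\rm W}$ from the normal distribution are at most $2^{-cmT}$. The network has $O(T)$ nonzero weights.*

*(b) For every program or network of size at most $T$ with at most $m$ inputs, both distances are at least $2^{-37mT}$.*

Thus, with at most $m$ inputs, the smallest size giving error $\varepsilon$ is
$$
\Theta\left(\frac{\log(1/\varepsilon)}{m}+\sqrt{\log(1/\varepsilon)}\right).
$$
The case $m=1$ closes the gap of Ref. [3]. With many inputs, the size falls below the lower bound for one input.

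The idea is as follows. In $O(k)$ steps, a discrete variable is produced which imitates a Gaussian up to a frequency exponential in $k$. Adding $r$ small uniform numbers suppresses the higher frequencies to order $r$. The costs of the two stages add, while their exponents multiply. No table of exponential size is needed.

## 2 Building Blocks

Fix integers $k\ge k_0$ and $1\le r\le k$, where $k_0$ is a sufficiently large absolute constant. All estimates below are uniform in $r$. Set
$$
K=2^k,\quad h=1/K,\quad d=4r,\quad \rho=K^{-1/8},\quad \tau=K^{-1/16},\quad \sigma=\sqrt{1-\tau^2}.
$$
Let $L=2^\ell$ be the smallest power of two with $L\ge k^2$.

### 2.1 Discrete Choices

All discrete choices can be made with a single uniform number $u$, by the standard recycling method [12]. For a constant $0<p<1$, the call draw($p$) acts as follows:

- If $u<p$, it returns *true* and replaces $u$ by $u/p$.
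- Otherwise it returns *false* and replaces $u$ by $(u-p)/(1-p)$.

Afterwards, $u$ is again uniform and is independent of all answers obtained so far.

To draw from values $z_1,\dots,z_d$ with positive probabilities $w_1,\dots,w_d$, start with $z_1$. For $j=2,\dots,d$, replace the current value by $z_j$ with probability $w_j/(w_1+\dots+w_j)$.

### 2.2 The Exponential Distribution

Here two observations of Marsaglia [13, 14] are combined. Let $E$ have the density $e^{-x}$ on $x>0$. Conditioned on $E<L$, write
$$
E=\sum_{j=-k}^{\ell-1}2^jB_j+h\xi,\qquad B_j\in\{0,1\},\quad 0\le\xi<1. \tag{1}
$$
Since the density factorizes, all these variables are independent. One has $\mathrm{Prob}(B_j=1)=1/(1+\exp 2^j)$, and $\xi$ has a density proportional to $e^{-hy}$.

Next, let $\mathrm{Prob}(N=j)=h^j/(j!\,(e^h-1))$ for $j\ge1$. The minimum of $N$ independent uniform numbers has the density
$$
\sum_{j\ge1}\mathrm{Prob}(N=j)\,j(1-y)^{j-1}=\frac{h\,e^{h(1-y)}}{e^h-1},
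$$
which is the density of $\xi$. Moreover, $\mathrm{Prob}(N>r)\le\sum_{j>r}h^{j-1}/j!\le h^r$.

Take uniform inputs $V,U_1,\dots,U_r$, and let $E^*$ be the right-hand side of (1) with $\xi$ replaced by
$$
\xi^*=\min\{U_j:\ j\le r,\ V\le \mathrm{Prob}(N\ge j)\}.
$$
Then $E^*$ can be coupled to $E$ such that
$$
\mathrm{Prob}(E^*\ne E)\le e^{-L}+h^r. \tag{2}
$$

For $r=1$ there is also a *one-input version*. It omits $\xi^*$ and extends the sum in (1) down to $j=-3k$. In this case the coupling gives $0\le E-E^*<K^{-3}$ unless $E\ge L$.

### 2.3 Radius and Angle

The Box–Müller variable is $\sqrt{2E}$ times the cosine of a uniform angle. Both factors are now discretized, using digit-by-digit steps of the CORDIC type [15]. Define the logarithmic rounding
$$
q(x)=\exp\big(h\lfloor(\ln x)/h\rfloor\big).
$$

Start with $x=e^LE^*$ and $R=\sqrt2\,e^{-L/2}$. For $j=k+\ell,\dots,1,0$, compare $x$ with the constant $c_j=\exp(2^jh)$. If $x\ge c_j$, divide $x$ by $c_j$ and multiply $R$ by $\sqrt{c_j}$.

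These steps preserve $xR^2/2=E^*$. If $e^{-L}\le E^*<e^L$, then $1\le x<c_j$ holds after step $j$. At the end, $\ln(R^2/2)$ is a multiple of $h$, hence $R=\sqrt{2q(E^*)}$.

For the ideal radius $R_0=\sqrt{2q(E)}$ one obtains
$$
\mathrm{Prob}(R\neq R_0)\le4K^{-r}. \tag{3}
$$
In the ordinary version, this follows from (2) and $\mathrm{Prob}(E<e^{-L})\le e^{-L}$.

In the one-input version, first exclude $E\ge L$ and $E<2h$, which together have probability at most $3h$. A discrepancy then requires $E$ to lie less than $K^{-3}$ above a point $e^{jh}\in[h,L]$. There are at most $1+K\ln(KL)$ such points, so this has probability at most $h$.

Now rotate the vector $(R,0)$ by the angle $2\pi2^{-j}$ with probability $1/2$, independently for $j=1,\dots,k+2$. The total angle $\theta$ is uniform on the $4K$ multiples of $2\pi/(4K)$. The first coordinate becomes $Y=R\cos\theta$. Put $Y_0=R_0\cos\theta$.

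Rounding a smooth variable acts almost like adding independent uniform noise. This principle is known from Sheppard's corrections and from quantization theory [16]. Here it is needed on the logarithmic scale and with a very small error. Let $\Lambda=e^{-hU}$ with $U$ uniform in $[0,1]$, and put
$$
\psi(s)=\langle e^{-\Lambda s^2/2}\rangle .
$$

**Lemma 1.** *For $|s|\le\sqrt K/2$ one has $|\langle e^{\mathrm isY_0}\rangle-\psi(s)|\le3e^{-K}$.*

**Proof:** Let $0\le j\le K$ be an integer. Then $q(E)^j=E^jg(\ln E)$, where $g(y)=\exp(-jh\{y/h\})$ and the braces denote the fractional part. The function $g$ has period $h$. Its Fourier coefficients satisfy $g_0=\langle\Lambda^j\rangle$ and $|g_l|\le1$.

Parseval's identity, applied to $g$ and the periodization of $\exp((j+1)y-e^y)$, gives
$$
\langle q(E)^j\rangle=\sum_{l\in\mathbb Z}g_l\,\Gamma(j+1+2\pi\mathrm i\,lK).
$$
Turning the ray of Euler's integral by $\pm\pi/3$ shows that $|\Gamma(j+1+\mathrm iy)|\le2^{j+1}j!\,e^{-|y|}$. Therefore
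$$
\left|\frac{\langle q(E)^j\rangle}{j!}-\langle\Lambda^j\rangle\right|\le2^{K+3}e^{-2\pi K}\le e^{-5K}. \tag{4}
$$

Since $2j<4K$, one has $\langle\cos^{2j}\theta\rangle=\binom{2j}{j}4^{-j}$. Consequently,
$$
\frac{\langle Y_0^{2j}\rangle}{(2j)!}=\frac1{2^jj!}\cdot\frac{\langle q(E)^j\rangle}{j!}.
$$

The variable $Y_0$ is symmetric. Expand $\langle\cos sY_0\rangle$ and $\psi(s)$ in powers of $s^2$, keeping the terms $j<K$. By (4), the two polynomials differ by at most $e^{-5K}e^{s^2/2}\le e^{-K}$. Because $q(E)\le E$ and $\Lambda\le1$, each Taylor remainder is at most
$$
(s^2/2)^K/K!\le(e/8)^K\le e^{-K}.\qquad\text{QED}
$$

### 2.4 Correcting the Moments

To obtain a smooth density, $\rho$ times a sum of $r$ uniform numbers will be added. This noise and the factor $\Lambda$ both distort the Gaussian. The two distortions can be cancelled together by one discrete variable, obtained by perturbing the weights of Gauss quadrature.

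Let $He_j$ be the monic Hermite polynomials, so that $e^{zx-z^2/2}=\sum_jHe_j(x)z^j/j!$. The following standard facts are used [17].

- $\langle He_j(Z)He_l(Z)\rangle=j!\,\delta_{jl}$ and $He_j(x)=\langle(x+\mathrm iZ)^j\rangle$.
- The zeros $z_1,\dots,z_d$ of $He_d$ lie in $[-2\sqrt d,2\sqrt d]$.
- There are weights $\omega_l>0$ with $\sum_l\omega_lQ(z_l)=\langle Q(Z)\rangle$ for all polynomials $Q$ of degree less than $2d$.

**Lemma 2.** *Let $G(z)=\sum_j\gamma_jz^j$ have real coefficients and $\gamma_0=1$. Assume that $G$ is holomorphic with $|G|\le2$ for $|z|\le12\sqrt d$. Then there is a random variable $A$ with values $z_1,\dots,z_d$ such that*
$$
\langle e^{zA}\rangle=e^{z^2/2}G(z)+O(z^d)\qquad(z\to0).
$$

**Proof:** Assign to $z_l$ the weight
$$
w_l=\omega_l\sum_{j<d}\gamma_jHe_j(z_l).
$$
Cauchy's estimate gives $|\gamma_j|\le2(12\sqrt d)^{-j}$. Minkowski's inequality gives $|He_j(z_l)|\le(|z_l|+\sqrt j)^j\le(3\sqrt d)^j$ for $j<d$. Hence
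$$
w_l\ge\omega_l\Big(1-2\sum_{j\ge1}4^{-j}\Big)>0 .
$$
By exactness of the quadrature, $\sum_lw_lHe_j(z_l)=j!\,\gamma_j$ for $j<d$. The case $j=0$ shows that the $w_l$ are probabilities. The generating function of the $He_j$ then gives the claim. QED

The distortion to be cancelled is
$$
H(z)=\left\langle\exp\left(-\frac{\sigma^2(1-\Lambda)z^2}{2\tau^2}\right)\right\rangle\left(\frac{\sinh(\rho z/\tau)}{\rho z/\tau}\right)^r .
$$
For $|z|\le12\sqrt d$, the exponent has modulus at most $288kK^{-7/8}$, and $r|\rho z/\tau|^2\le576k^2K^{-1/8}$. Thus $|H-1|\le1/2$ on this disc. From now on, $A$ and $w_l$ are those of Lemma 2 for $G=1/H$.

## 3 The Gaussian Distribution

### 3.1 The Algorithm

Take further uniform inputs $W_1,\dots,W_r$. The first one is used for all discrete choices, and its recycled value then serves as noise. The complete generator reads:

```
algorithm gauss(k, r)
begin
   u := W_1;   s := sum of (2 W_j - 1) over j = 2,...,r;
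   x := h * min{ U_j : j <= r, V <= Prob(N >= j) };
   for j := -k to l-1 do
      if draw(1/(1 + exp(2^j))) then x := x + 2^j;
   x := exp(L) * x;   y1 := sqrt(2) * exp(-L/2);   y2 := 0;
   for j := k+l downto 0 do
      if x >= c_j then { x := x / c_j;  y1 := sqrt(c_j) * y1 };
   for j := 1 to k+2 do
      if draw(1/2) then rotate (y1, y2) by 2 pi / 2^j;
   a := z_1;
   for j := 2 to d do
      if draw(w_j / (w_1 + ... + w_j)) then a := z_j;
   X := sigma * y1 + tau * a + rho * (s + 2u - 1);
   return X, clipped to [-2k, 2k];
end
```

Here `l` stands for $\ell$. Note that every exponential, square root, rotation matrix and divisor is a precomputed constant. After unrolling the loops, you obtain a program of size $O(k)$ with $2r+1$ inputs. The one-input version starts with $x:=0$ and $j:=-3k$, and reads only $W_1$.

Before clipping, the output is
$$
X=\sigma Y+\tau A+\rho S,
$$
where $S$ is a sum of $r$ independent uniform numbers in $[-1,1]$. By Sec. 2.1, the three terms are independent.

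### 3.2 The Error

Let $X_0$ be $X$ with $Y$ replaced by $Y_0$. Its characteristic function is
$$
f(t)=\langle e^{\mathrm i\sigma tY_0}\rangle\,\langle e^{\mathrm i\tau tA}\rangle\left(\frac{\sin\rho t}{\rho t}\right)^r .
$$
Let $f_1(t)$ be the same product with the first factor replaced by $\psi(\sigma t)$. Put $t_0=\sqrt K/2$, which exceeds $4k$. Four estimates are needed.

**(i)** For $|t|\le t_0$, Lemma 1 gives $|f-f_1|\le3e^{-K}$.

**(ii)** By the definition of $H$, and since $\sigma^2+\tau^2=1$,
$$
f_1(t)-e^{-t^2/2}=e^{-\sigma^2t^2/2}D(\mathrm i\tau t),\qquad D(z)=H(z)\langle e^{zA}\rangle-e^{z^2/2}.
$$
By Lemma 2, $D$ vanishes to order $d$ at zero. For $|z|\le d^{-1/2}$ one has $|D|\le\frac32e^2+e^{1/8}<13$. The Schwarz lemma therefore gives $|D(z)|\le13(\sqrt d\,|z|)^d$ on this disc.

For $|t|\le4k$ one has $\sqrt d\,\tau|t|\le8k^{3/2}K^{-1/16}\le K^{-1/32}$. Since $d=4r$, it follows that
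$$
|f_1(t)-e^{-t^2/2}|\le13K^{-r/8}\qquad(|t|\le4k).
$$

**(iii)** Since $\sigma^2\Lambda\ge1/2$, both $|f_1(t)|$ and $e^{-t^2/2}$ are at most $e^{-t^2/4}$. This is used for $|t|>4k$.

**(iv)** For $|t|>t_0$, the bound $|f(t)|\le(\rho|t|)^{-r}$ yields
$$
\int_{|t|>t_0}|f|^2\,dt\le\sqrt K\,(2K^{-3/8})^{2r}\le4^rK^{-r/4}.
$$

Adding the four contributions gives
$$
\|f-e^{-t^2/2}\|_2\le3K^{1/4}e^{-K}+13\sqrt{8k}\,K^{-r/8}+2e^{-4k^2}+2^rK^{-r/8}\le K^{-r/9}.
$$
By Plancherel's theorem, the density $p_0$ of $X_0$ satisfies $\|p_0-\varphi\|_2\le K^{-r/9}$. The Cauchy–Schwarz inequality on $[-2k,2k]$ then gives
$$
d_{\rm TV}(X_0,Z)=\int(\varphi-p_0)_+\,dx\le2\sqrt k\,K^{-r/9}+e^{-2k^2}.
$$

By (3), passing from $X_0$ to $X$ adds at most $4K^{-r}$. Clipping adds at most $e^{-2k^2}$. For a clipped output, $d_{\rm W}\le4k\,d_{\rm TV}+e^{-2k^2}$. Thus the returned number satisfies
$$
\max(d_{\rm TV},d_{\rm W})\le\tfrac12K^{-r/10}=\tfrac12\,2^{-kr/10}. \tag{5}
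$$

### 3.3 Conversion into a Network

Some care is needed, because a network pays for every value it carries through a layer. Carrying $r$ inputs through $k$ layers would cost $rk$ nodes. For this reason, the algorithm reduces its inputs to three numbers in its first two lines. Afterwards it works on six registers only.

Each later step applies one of two affine maps to the registers, depending on $b=\mathbf 1\{\lambda\ge0\}$, where $\lambda$ is an affine function of the registers. All values occurring in the program are bounded in modulus by some $M$. For $|y|\le M$ and $b\in\{0,1\}$,
$$
y=(y+M)_+-M,\qquad by=\big(y+M(2b-1)\big)_+-Mb .
$$
As in Ref. [3], replace $b$ by the ramp $(\lambda/\delta+1)_+-(\lambda/\delta)_+$. It equals $b$ unless $-\delta<\lambda<0$. Hence each step takes two layers of constant width.

The first two lines are handled in parallel. The sum $s$ is formed in the first layer. The $r$ numbers "$U_j$ if $V\le\mathrm{Prob}(N\ge j)$, otherwise 1" are computed side by side in the way just described. Their minimum is found by a binary tree, using $\min(x,y)=x-(x-y)_+$. The widths of its layers decrease geometrically, so this stage takes $O(r)$ nodes. The final clipping is done exactly by two ReLU nodes.

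The network has $O(k)$ nodes and $O(k)$ nonzero weights. It agrees with the program unless some value tested by the program lies in $(-\delta,0)$. The probability of this event tends to zero with $\delta$. By (5), both errors are at most $2^{-kr/10}$ for small $\delta$.

**Proof of Theorem 1(a):** Let $C_0k$ bound the sizes of the program and the network, and take $k=\lfloor T/C_0\rfloor$. For $m\le2$, use the one-input version. For $m\ge3$, take $r=\min(k,\lfloor(m-1)/2\rfloor)$. Since $m\le T$, the product $kr$ is at least a constant times $mT$ in both cases. QED

## 4 Lower Bounds

The argument of Ref. [3] for one input is that the generated distribution function is piecewise linear. With $m$ inputs it is piecewise polynomial of degree at most $m$, and the number of pieces can still be controlled.

The following lemma applies to every decision tree which makes at most $T$ sign tests of affine functions on each path and returns an affine function at each leaf. This includes programs and networks of size $T$. It even allows free additions and arbitrarily large tables.

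**Lemma 3.** *Let such a tree have $m$ inputs and generate the distribution function $F$. Let $P$ be smooth, with $|P^{(m+1)}|\ge\beta$ on an interval $I$ of length $|I|\le1$. Then*
$$
\int_I|F-P|\,dx\ge\beta\,2^{-m-1}\left(|I|\,2^{-2T-3m-2}\right)^{m+2}.
$$
*If $P$ is a distribution function, this bounds both $d_{\rm W}$ and $d_{\rm TV}$ from below.*

**Proof:** There are at most $2^T$ leaves. Up to a null set, the inputs reaching a given leaf form a convex polytope defined by at most $T+2m$ inequalities. It has at most $2^{T+2m}$ vertices.

Triangulate each polytope of positive volume without adding vertices. On an $m$-dimensional simplex, the distribution function of an affine function is a polynomial of degree at most $m$ between consecutive vertex values [18]. Thus $F$ is piecewise polynomial of degree at most $m$, with at most $2^{2T+2m}$ breakpoints.

Put $\eta=|I|\,2^{-2T-3m-2}$. Since $m+2\le2^{m+1}$, there is an interval $(x_0,x_0+(m+2)\eta)\subset I$ without breakpoints. For $x_0<x<x_0+\eta$, the difference of order $m+1$ with step $\eta$ annihilates $F$. By the mean value theorem for differences,
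$$
\left|\sum_{j=0}^{m+1}(-1)^j\binom{m+1}{j}(P-F)(x+j\eta)\right|\ge\beta\eta^{m+1}.
$$
Integration over $x$ gives $\beta\eta^{m+2}\le2^{m+1}\int_I|F-P|\,dx$. The last assertion follows from $|F-P|\le d_{\rm TV}$ and $|I|\le1$. QED

**Proof of Theorem 1(b):** Take $I=[2\sqrt m+1,\,2\sqrt m+2]$. Every point of $I$ has distance at least one from all zeros of $He_m$. Hence, on $I$,
$$
|\Phi^{(m+1)}|=|He_m|\,\varphi\ge\varphi(2\sqrt m+2)\ge2^{-6m-8}.
$$
For $1\le m\le T$, the total exponent in Lemma 3 is
$$
(m+2)(2T+3m+2)+7m+9\le37mT.\qquad\text{QED}
$$

> **Example: Exponential distribution.** For $P(x)=1-e^{-x}$ you can take $I=[0,1]$ and $\beta=1/e$. The error is again at least $2^{-O(mT)}$. The generator of Sec. 2.2 has $r+2$ inputs, size $O(k)$ and total variation error $O(2^{-kr})$. Thus it is optimal in the same sense. □

## 5 Other Distributions

The Gaussian generator can serve as a building block for further densities. The only additional ingredient is a table of moderate size.

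**Theorem 2.** *Let $p$ be positive, nonconstant, real analytic and of period one, with $\int_0^1p\,dx=1$. For $T\ge T_0(p)$ and $1\le m\le T$, consider networks of size at most $T$ with at most $m$ inputs. Their smallest error for the density $p$ on $[0,1]$ is $2^{-\Theta(mT)}$ in both distances, with constants depending only on $p$.*

**Proof:** *Upper bound.* The Fourier coefficients of $p$ satisfy $|p_j|\le Ce^{-2\alpha|j|}$ for some $\alpha>0$. For an integer $\nu$, put
$$
v(x)=\sum_{|j|\le\nu}p_j\,e^{\alpha j^2/\nu}e^{2\pi\mathrm ijx}.
$$
The terms are bounded by $Ce^{-\alpha|j|}$. By dominated convergence, $v\to p$ uniformly as $\nu\to\infty$. Hence $v$ is positive for large $\nu$.

Let $n=\lceil\sqrt{2\nu+1}\,\rceil$. Draw $J\in\{0,\dots,n^2-1\}$ with probabilities $v(J/n^2)/n^2$, which sum to one. With an independent $Z$, set
$$
X=(J/n^2+\kappa Z)\bmod1,\qquad\kappa^2=\frac{\alpha}{2\pi^2\nu}.
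$$
Since $n^2>2\nu$, the Fourier coefficients of the density of $X$ equal $p_j$ for $|j|\le\nu$. For $|j|>\nu$, their modulus is at most $e^{-\alpha j^2/\nu}\le e^{-\alpha|j|}$. The density of $X$ therefore differs from $p$ by $O(e^{-\alpha\nu})$, uniformly.

Choose $\nu$ of order $mT$, and replace $Z$ by the generator of Theorem 1 with at most $\max(m-1,1)$ inputs. Unless $|\kappa Z|\ge1$, which has probability $e^{-\Omega(\nu)}$, the reduction modulo one takes two comparisons. Finally, clip the result to $[0,1]$.

It remains to draw $J$ with $O(T)$ nodes. For $m=1$, use the method of Sec. 2.1, which takes $O(\nu)$ steps.

For $m\ge2$, use one more input $V'$ and a two-level search. A similar square-root saving for tables appears in Refs. [10, 19]. Let $t_j=\mathrm{Prob}(J<j)$. First compute $b_l=\mathbf 1\{V'\ge t_{nl}\}$ for $1\le l<n$, and put $J_1=\sum_lb_l$. The thresholds
$$
t_{nJ_1+j}=t_j+\sum_{l=1}^{n-1}b_l\,(t_{nl+j}-t_{n(l-1)+j})
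$$
are affine in the $b_l$. A second round of comparisons gives
$$
J=nJ_1+\#\{1\le j<n:\ V'\ge t_{nJ_1+j}\}.
$$
With ramps, this takes a constant number of layers and $O(n)=O(T)$ nodes. Afterwards, only one extra value has to be carried along. Rescaling $T$ by a constant gives the upper bound.

*Lower bound.* Put $\mu_j=\sup|p^{(j)}|$. Some coefficient $p_l$ with $l\ne0$ is nonzero, and $\mu_m\ge|p_l|$ for all $m\ge1$. Analyticity gives $\mu_{2m}\le C^{2m}(2m)!$ for a suitable $C$. Kolmogorov's inequality [20] gives
$$
\mu_{m+1}\le2\,\mu_m^{1-1/m}\mu_{2m}^{1/m},
$$
hence $\mu_{m+1}/\mu_m=O(m^2)$. Consequently, $|p^{(m)}|\ge|p_l|/2$ on a subinterval of $[0,1]$ of length $\Omega(m^{-2})$. Lemma 3, with $P'=p$, yields an error of at least $2^{-O(mT)}$. QED

Finally, the limits of these results should be kept in mind. They count exact real operations, and the networks contain very large weights. The constants $c$ and $T_0$ have not been optimized, and no gain in speed at ordinary floating-point precision is claimed. The generators are approximate, but Theorem 1(b) shows that this is unavoidable for every generator of this type with a fixed size.
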